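\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\mathop{\rm Hess}}
\newcommand{\Div}{\mathop{\rm div}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill\rule{3mm}{3mm}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A\arabic{alemma}}

\begin{document}

\title{Formulae for the derivatives of heat semigroups without differentiation under the expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let
\begin{equation}\label{sde}
dx_t=X(x_t)\circ dB_t+A(x_t)dt
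\end{equation}
be a stochastic differential equation with smooth coefficients on a connected manifold $M$, with each $X(x)$ surjective. It induces a Riemannian metric, for which the generator is $\A=\half\triangle+Z$. Write $\xi$ for the explosion time and $P_tf(x_0)=\E[f(x_t);t<\xi]$. Let $v_t$ be the image of $v_0\in T_{x_0}M$ under either the derivative flow of (\ref{sde}) or the Hessian flow (damped parallel translation). Let $Y(x)$ be a smooth right inverse of $X(x)$, for example $X(x)^*$. This article concerns the range of validity of the formula
\begin{equation}\label{BEL}
d(P_tf)(v_0)=\frac1t\,\E[f(x_t)N_t;\,t<\xi],\qquad
N_t=\int_0^t\langle Y(x_s)v_s,dB_s\rangle .
\end{equation}

For compact $M$ it goes back to Bismut \cite{Bismut}. Elworthy and Li \cite[Theorems 2.1 and 3.1]{EL} proved it for almost all $x_0$, and for bounded $C^1$ functions with bounded derivative, under three hypotheses: there is no explosion, $N$ is a martingale, and
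\begin{equation}\label{commute}
d(P_sf)(v_0)=\E\,df(v_s)\quad\hbox{almost everywhere, for each }s\ge0 .
\end{equation}
The last is the hard one to check. It is usually deduced from strong 1-completeness, and so from locally uniform bounds on moments such as $\E\sup_{s\le t}|v_s|$; see Li \cite{Li}, and \cite{CL,FGP} for irregular coefficients. For the Hessian flow of a symmetric diffusion on a complete manifold the known criteria are exponential moments of a lower bound $k$ for the Bakry--\'Emery tensor \cite[Proposition 5.1]{EL}. Thus Braun and G\"uneysu \cite{BG} obtain (\ref{BEL}) for all bounded $f$ when
\begin{equation}\label{BGcond}
\sup_{x_0}\E\Big[\exp\Big(\half\int_0^tk^-(x_s)ds\Big);\,t<\xi\Big]<\infty,\qquad t>0.
\end{equation}
The local formulae of Thalmaier \cite{T97}, developed in \cite{TW,DT,CLW}, need no global hypothesis, but they replace $N_t$ by a different weight containing a cut-off process.

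Here we ask whether (\ref{BEL}) holds whenever its two sides make sense. The answer depends on symmetry, or more precisely on the condition

\medskip
\noindent{\bf (C)} \quad {\it the metric is complete, and $Z-\nabla h$ is bounded for some smooth $h$.}

\medskip
\noindent Put $\|v\|_t=(\int_0^t|v_s|^2ds)^{1/2}$. We prove the following.

\begin{enumerate}
\item Under (C) the answer is yes for the Hessian flow, and for the derivative flow of a gradient system or of any system with $\nabla X$ bounded (Theorem \ref{th:main}). All three hypotheses of \cite{EL} are removed, and nothing is assumed about curvature. For bounded $f$ of compact support (\ref{BEL}) always holds as an improper integral.

\item Under (C), for the derivative flow of an arbitrary system, it is enough that $\|v\|_t$ lies in $L\log^\gamma L$ for some $\gamma>\half$ (Theorem \ref{th:log}). This is false for $\gamma=\half$, even without explosion and with $N$ a martingale (Theorem \ref{th:sharp}).

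\item For a general drift the answer is no, already for $dz=e^zdt+dB$ in the plane (Section 6). There (\ref{BEL}) does follow from one first moment bound, at the single vector $v_0$ (Theorem \ref{th:general}).
\end{enumerate}
For a general drift we also show that square integrability of the martingale $N$ is not enough. We do not know whether some higher moment would be. Only first derivatives are treated.

Throughout, $x_0$, $v_0$ and $t>0$ are fixed. A Borel function $f$ is called {\it admissible} if $P_T|f|(x_0)<\infty$ for some $T>t$ and $\E[|f(x_t)N_t|;t<\xi]<\infty$. The first requirement, automatic for bounded $f$, gives a meaning to the left hand side of (\ref{BEL}), and the second to the right hand side. A {\it regular} set is a relatively compact open set with smooth boundary. Standard parabolic regularity on such sets \cite{LSU} is used freely.

\section{Formulae for a general drift}

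Let $X^i$ be the component vector fields of $X$. In covariant It\^o form the derivative flow solves
$$Dv_t=\sum_i\nabla_{v_t}X^i\,dB^i_t+\big(\nabla_{v_t}Z-\half{\rm Ric}^\#v_t\big)dt,$$
and the Hessian flow solves the same equation without the martingale term. Put $S(v)=\sum_iX^i\otimes\nabla_vX^i$ for the derivative flow and $S=0$ for the Hessian flow. Since $\sum_iX^i\otimes X^i$ is parallel, $S(v)$ is skew. This tensor measures the difference between the LeJan--Watanabe and Levi-Civita connections, and it vanishes for gradient systems \cite{ELL}.

By the It\^o and Weitzenb\"ock formulae, $\phi(v_t)-\int_0^t\A^1\phi(v_s)ds$ is a local martingale for each smooth 1-form $\phi$, where
\begin{equation}\label{A1}
\A^1\phi(v)=\half\triangle\phi(v)+L_Z\phi(v)+\nabla\phi(S(v))
\end{equation}
and $\triangle$ is the nonpositive Hodge Laplacian. The last term depends only on $d\phi$. In particular $\A^1d=d\A$ on functions.

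Let $D\ni x_0$ be regular, with exit time $\tau=\tau_D$, and let $V\ge0$ be smooth on $\bar D$. Set
$$\alpha_s=\exp\Big(-\int_0^sV(x_r)dr\Big),\qquad P^{D,V}_sf(x_0)=\E[\alpha_sf(x_s);s<\tau],$$
and $P^D_s=P^{D,0}_s$. Our starting point combines the formula with a potential from \cite{EL} with optional stopping as in \cite{T97}.

\begin{lemma}\label{le:basic}
Let $f$ be bounded and Borel, and let $u_s=P_s^{D,V}f$. Then
\begin{align*}
t\,du_t(v_0)={}&\E\Big[\alpha_tf(x_t)\Big(N_t-\int_0^t(t-s)\,dV(v_s)ds\Big);\,t<\tau\Big]\\
&+\E\big[(t-\tau)\,\alpha_\tau\,du_{t-\tau}(v_\tau);\,\tau<t\big].
\end{align*}
\end{lemma}

\pf The function $u$ is smooth on $(0,\infty)\times\bar D$ and vanishes on $\partial D$, and $|du_s|\le Cs^{-1/2}$ for $s\le t$. It satisfies $\partial_su=\A u-Vu$, so that $\partial_s\,du=\A^1du-Vdu-u\,dV$. Also $d\langle\varphi(x),N\rangle_s=d\varphi(v_s)ds$ for smooth $\varphi$. It\^o's formula now shows that
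$$\alpha_s\Big\{(t-s)\,du_{t-s}(v_s)+u_{t-s}(x_s)\Big(N_s-\int_0^s(t-r)\,dV(v_r)dr\Big)\Big\},$$
stopped at $\tau$, is a local martingale on $[0,t)$. It is dominated by an integrable variable, since the suprema of $|v_s|$ and $|N_s|$ over $s\le t\wedge\tau$ have all moments. Take expectations and let $s\uparrow t$. By martingale convergence $\alpha_su_{t-s}(x_s)1_{s<\tau}\to\alpha_tf(x_t)1_{t<\tau}$, and the result follows. \eop

If $f\ge0$ then $0\le P_s^{D,V}f\le P^D_sf$. Both vanish on $\partial D$, so $|dP_s^{D,V}f|\le|dP_s^Df|$ there. Hence
\begin{equation}\label{key}
\begin{split}
&\Big|d(P_t^{D,V}f)(v_0)-\frac1t\E[\alpha_tf(x_t)N_t;t<\tau]\Big|\\
&\qquad\le\E\Big[f(x_t)\,\alpha_t\int_0^t|dV(v_s)|ds;\,t<\tau\Big]+C_D\,\E[\alpha_\tau|v_\tau|;\tau<t],
\end{split}
\end{equation}
where $C_D$ does not depend on $V$.

Two reductions will be used repeatedly.

(a) Suppose $f$ is bounded, $D\uparrow M$, and $V\to0$ in $C^1$ on compact sets. Then $P_s^{D,V}f\to P_sf$ boundedly, and by interior estimates the derivatives converge too. So for bounded admissible $f\ge0$, formula (\ref{BEL}) follows if the right hand side of (\ref{key}) tends to zero along such a sequence.

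(b) It is enough to treat bounded $f\ge0$ of compact support. Indeed all our hypotheses pass from $f$ to truncations $f_j\uparrow f^\pm$ of this kind. By the parabolic Harnack inequality the $P_sf_j$ are locally uniformly bounded on $(0,T)\times M$, so they converge with their derivatives. The right hand side of (\ref{BEL}) converges by domination.

\begin{theorem}\label{th:general}
Let $f$ be admissible. Suppose that for some smooth proper function $\rho\colon M\to[0,\infty)$
$$\E\Big[|f(x_t)|\sup_{s\le t}|d\rho(v_s)|;\,t<\xi\Big]<\infty .$$
Then (\ref{BEL}) holds.
\end{theorem}

\pf Take $f$ as in (b), and let $K$ be the expectation in the statement. For a large regular value $R$ of $\rho$ let $D=\{\rho<R\}$, and let $V=e^{k(\rho-r)}$ with $R/3\le r\le2R/3$. On $\{\tau<t\}$ the path spends a positive time in $\{\rho>2R/3\}$ before $\tau$. So $\alpha_\tau\to0$ there as $k\to\infty$, uniformly in $r$. Fix $k\ge1$ for which the last term of (\ref{key}) is at most $1/R$ for all these $r$.

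Since $\partial\alpha_t/\partial r=k\alpha_t\int_0^tV(x_s)ds$, we have
$$\alpha_t\int_0^t|dV(v_s)|ds\le\sup_{s\le t}|d\rho(v_s)|\,\frac{\partial\alpha_t}{\partial r}.$$
As $0\le\alpha_t\le1$, the integral over $r$ of the first term on the right of (\ref{key}) is at most $K$. For some $r$ that term is therefore at most $3K/R$. Let $R\to\infty$ and apply (a). \eop

\noindent{\bf Remark:} Neither non-explosion nor completeness of the induced metric is assumed. For bounded $f$ the hypothesis holds if $\sup_{s\le t}|v_s|/(1+{\rm dist}(x_0,x_s))$ is integrable on $\{t<\xi\}$ for some complete Riemannian metric. Proposition \ref{pr:flat} shows that the first moment cannot be replaced by a lower one.

\section{For the Hessian flow and gradient systems}

Under (C) write $b=Z-\nabla h$ and $\mu=e^{2h}dx$. Let $\delta^h$ be the adjoint of $d$ in $L^2(\mu)$. In this section $(\cdot,\cdot)$ and $|\cdot|_{L^2}$ refer to $L^2(D,\mu)$. Our main result is the following.

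\begin{theorem}\label{th:main}
Assume (C), and suppose that $S$ is bounded. Then (\ref{BEL}) holds for every admissible $f$. Moreover for every bounded Borel $f$ of compact support, admissible or not,
\begin{equation}\label{improper}
d(P_tf)(v_0)=\frac1t\lim_{D\uparrow M}\E[f(x_t)N_t;\,t<\tau_D]
\end{equation}
along any exhaustion of $M$ by regular sets.
\end{theorem}

\pf By (b) and dominated convergence it suffices to prove (\ref{improper}). Let $D$ contain the support of $f$ and the closed ball of radius $R\ge2$ about $x_0$. Put $u_s=P_s^Df$. Letting the initial vector vary, define 1-forms on $D$ by
$$n_s(v_0)=\E[f(x_s)N_s;s<\tau],\qquad e_s=s\,du_s-n_s .$$
We shall show that $|e_t(v_0)|\le C|f|_{L^2}/R$. Here and below $C$ is independent of $D$ and $R$. By (a) this gives (\ref{improper}).

{\it Step 1: an energy inequality.} By (\ref{A1}) and Cartan's formula
$$\A^1\phi=-\half(d\delta^h+\delta^hd)\phi+d\iota_b\phi+\Sigma\,d\phi,$$
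with $\Sigma$ a bounded bundle map. Let $\phi$ be smooth on $\bar D$, let $\chi\ge0$ be Lipschitz, and suppose $\psi=\chi^2\phi$ vanishes on $\partial D$. Then
$$2(\psi,\A^1\phi)=-(d\psi,d\phi)-(\delta^h\psi,\delta^h\phi)+2(\delta^h\psi,\iota_b\phi)+2(\psi,\Sigma\,d\phi).$$
Both $d\psi-\chi^2d\phi$ and $\delta^h\psi-\chi^2\delta^h\phi$ are bounded by $2\chi|d\chi||\phi|$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{energy}
2(\chi^2\phi,\A^1\phi)\le C\int_D(\chi^2+|d\chi|^2)|\phi|^2d\mu .
\end{equation}
No curvature enters here.

{\it Step 2: $e$ is bounded in $L^2$.} Let $Q_s\phi(v_0)=\E[\phi(v_s);s<\tau]$. For smooth $\phi$ with compact support in $D$, the equation $\partial_s\phi_s=\A^1\phi_s$ has a smooth solution with $\phi_0=\phi$ and with all components zero on $\partial D$. By It\^o's formula it equals $Q_s\phi$. So (\ref{energy}) with $\chi=1$ gives $|Q_s\phi|_{L^2}\le e^{Cs}|\phi|_{L^2}$. By approximation this holds for all bounded continuous $\phi$.

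The bounded martingale $r\mapsto u_{s-r}(x_r)$, stopped at $\tau$, has final value $f(x_s)1_{s<\tau}$. Its covariance with $N_{s\wedge\tau}$ gives
$$n_s=\int_0^sQ_r(du_{s-r})\,dr .$$
The energy inequality for functions gives $\int_0^t|du_s|^2_{L^2}ds\le C|f|_{L^2}^2$. Hence $|n_s|_{L^2}\le C|f|_{L^2}$ for $s\le t$, and
\begin{equation}\label{eL2}
\int_0^t|e_s|^2_{L^2}ds\le C|f|^2_{L^2}.
\end{equation}

{\it Step 3: $e$ is small near $x_0$.} By Lemma \ref{le:basic} with $V=0$,
$$e_s(v_0)=\E[(s-\tau)\,du_{s-\tau}(v_\tau);\tau<s].$$
Since $f$ vanishes near $\partial D$, the values of $s\,du_s$ along $\partial D$ are smooth and vanish to infinite order at $s=0$. The equation $\partial_s\phi_s=\A^1\phi_s$ with these boundary values and $\phi_0=0$ thus has a solution smooth on $[0,t]\times\bar D$. By It\^o's formula this solution is $e$.

Apply (\ref{energy}) with $\chi=(1-{\rm dist}(x_0,\cdot)/R)^+$:
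$$\frac{d}{ds}|\chi e_s|^2_{L^2}\le C|\chi e_s|^2_{L^2}+CR^{-2}|e_s|^2_{L^2}.$$
By (\ref{eL2}) and Gronwall's lemma, $\sup_{s\le t}|\chi e_s|_{L^2}\le C|f|_{L^2}/R$. On the unit ball about $x_0$ we have $\chi\ge\half$. The interior estimate for the parabolic system on this fixed ball now gives $|e_t(v_0)|\le C|f|_{L^2}/R$. \eop

Let $p_t(x,y)$ be the heat kernel of $P_t$. Bismut's formula also holds wherever it makes sense.

\begin{corollary}
Under the hypotheses of Theorem \ref{th:main},
$$d\log p_t(\cdot,y)(v_0)=\frac1t\,\E[N_t\mid x_t=y]$$
for almost every $y$ such that $\E[\,|N_t|\mid x_t=y]<\infty$.
\end{corollary}

\pf Let $U$ be a relatively compact Borel set on which $\E[\,|N_t|\mid x_t=y]$ is bounded. Then $1_U$ is admissible. By (\ref{BEL}) the two sides have the same integral over $U$ against $p_t(x_0,y)dy$. \eop

\noindent{\bf Remarks:}

1. The theorem applies to $dx_t=dB_t+\nabla h(x_t)dt$ on $\R^n$ for every smooth $h$, explosive or not.

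2. For the Hessian flow with $Y=X^*$ we have $|v_s|\le|v_0|\exp(\half\int_0^tk^-(x_r)dr)$ for $s\le t$. By the Burkholder--Davis--Gundy inequality every bounded $f$ is then admissible under (\ref{BGcond}), which excludes explosion \cite{BG}. Without explosion, finiteness of the expectation in (\ref{BGcond}) at the one point $x_0$ is already enough.

3. Completeness cannot be dropped; compare Thalmaier \cite{T98}. On the flat double cover of the punctured plane there is no explosion and $N_t$ is Gaussian, so (\ref{BEL}) would make $dP_tf$ bounded. But let $f=\varphi(r)\cos(\theta/2)$ in polar coordinates, with $\varphi\ge0$ a bump function. Then $P_tf\sim c\,r^{1/2}\cos(\theta/2)$ at the puncture, with $c>0$.

4. The use of the cut-offs $\chi$ is Gaffney's \cite{Gaffney}. For $L^2$ methods in Feynman--Kac formulae on bundles see \cite{DT}.

\section{For general $h$-Brownian systems}

An $h$-Brownian system is one with $Z=\nabla h$. When $S$ is unbounded the inequality (\ref{energy}) is lost. We use instead the fact that a symmetric diffusion which returns to a compact set cannot have moved fast. This comes from the forward and backward martingale decomposition of Lyons and Zheng \cite{LZ}.

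Assume (C). By smoothing the distance function choose a smooth proper $\rho\ge0$ with $|d\rho|\le1$ which vanishes on a small ball $U$ about $x_0$. For $0<\beta<\half$ let $H_s$ be the $\beta$-H\"older seminorm of $r\mapsto\rho(x_r)$ on $[0,s]$.

\begin{lemma}\label{le:holder}
For each compact set $K$ there is $c>0$ such that
$$\E[\exp(cH_t^2);\,x_t\in K,\,t<\xi]<\infty.$$
\end{lemma}

\pf For $\lambda>0$ let $g_\lambda(s,x)$ be the probability, starting from $x$, that $s<\xi$, $x_s\in K$ and $H_s>\lambda$. We need $g_\lambda(t,x_0)\le Ce^{-c\lambda^2}$. Since $b$ is bounded, Girsanov's theorem and the Cauchy--Schwarz inequality reduce this to the case $Z=\nabla h$.

Put $T=2t$. Start the diffusion with the measure $\mu$ and restrict to $\{T<\xi\}$. The resulting measure on paths is invariant under time reversal. Let
$$M_s=\rho(x_s)-\rho(x_0)-\int_0^s\A\rho(x_r)dr,$$
and let $\hat M$ be the same functional of the reversed path. Then
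$$2\big(\rho(x_s)-\rho(x_0)\big)=M_s+\hat M_{T-s}-\hat M_T .$$
So $H_T>\lambda$ forces $M$ or $\hat M$ to have H\"older seminorm greater than $\lambda$. From any starting point $M$ is a Brownian motion run with a 1-Lipschitz clock. By Fernique's theorem its seminorm exceeds $\lambda$ with probability at most $Ce^{-c\lambda^2}$. Therefore
$$\int_Ug_\lambda(T,x)\,\mu(dx)\le C\big(\mu(U)+\mu(K)\big)e^{-c\lambda^2}.$$

As $\rho$ is constant on $\bar U$, the strong Markov property gives $g_\lambda(s,x)=\E_x[g_\lambda(s-\tau_U,x_{\tau_U});\tau_U<s]$ for $x\in U$. Thus $g_\lambda$ is a nonnegative solution of the heat equation in $U$. Harnack's inequality gives $g_\lambda(t,x_0)\le C\int_Ug_\lambda(T,x)\mu(dx)$, with $C$ independent of $\lambda$. \eop

\begin{theorem}\label{th:log}
Assume (C). Let $f$ be admissible, and suppose that for some $\gamma>\half$
$$\E\big[\,|f(x_t)|\,\|v\|_t\log^\gamma(2+\|v\|_t);\,t<\xi\big]<\infty.$$
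Then (\ref{BEL}) holds.
\end{theorem}

\pf Take $f$ as in (b). Since $2\gamma>1$ we can choose $\beta<\half$ and $n\ge1+1/\beta$ with
$$\frac{n/2+1}{\beta n-1}\le2\gamma .$$
For a large regular value $R$ let $D=\{\rho<R\}$ and $V=(R+\eps-\rho)^{-n}$. On $\{\tau<t\}$ we have $R-\rho(x_s)\le H_\tau(\tau-s)^\beta$. As $\beta n>1$, it follows that $\alpha_\tau\to0$ when $\eps\downarrow0$. Fix $\eps>0$ for which the last term of (\ref{key}) is at most $1/R$.

The other term is at most $\E[f(x_t)\|v\|_t\,\kappa_R]$, where
$$\kappa_R=1_{t<\tau}\,\alpha_t\Big(\int_0^t|dV|^2(x_s)ds\Big)^{1/2}.$$
Clearly $\kappa_R\to0$ almost surely as $R\to\infty$. By (a) it remains to dominate it.

On $\{t<\tau\}$ put $I=\int_0^tV(x_s)ds$ and $\ell=R+\eps-\max_{s\le t}\rho(x_s)$. Then $|dV|^2\le n^2\ell^{-n-2}V$ along the path. Near the time of the maximum, $V(x_s)\ge(2\ell)^{-n}$ on an interval of length at least $\min\{t,(\ell/H_t)^{1/\beta}\}$. Hence
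$$\ell^{-1}\le C(1+I)(1+H_t)^{1/(\beta n-1)},$$
and so, with $C$ independent of $R$ and $\eps$,
$$\kappa_R\le n\,e^{-I}I^{1/2}\ell^{-n/2-1}\le C(1+H_t)^{2\gamma}.$$
Take $c$ from Lemma \ref{le:holder} for the support of $f$. Separating the cases $\|v\|_t\le e^{cH_t^2/2}$ and $\|v\|_t>e^{cH_t^2/2}$ gives
$$\|v\|_t(1+H_t)^{2\gamma}\le Ce^{cH_t^2}+C\|v\|_t\log^\gamma(2+\|v\|_t).$$
This is integrable against $f(x_t)1_{t<\xi}$. \eop

\begin{corollary}
Assume (C) and no explosion. If $N$ is a martingale and $\E|N_t|^p<\infty$ for some $p>1$, then (\ref{BEL}) holds for all bounded Borel $f$.
\end{corollary}

\pf We have $\|v\|_t^2\le\langle N\rangle_t$. So $\|v\|_t\in L^p$ by the inequalities of Doob and Burkholder--Davis--Gundy. \eop

\section{The exponent $1/2$}

The range of $\gamma$ in Theorem \ref{th:log} is exact. In particular the hypothesis on $S$ cannot be omitted from Theorem \ref{th:main}.

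\begin{theorem}\label{th:sharp}
There is an $h$-Brownian system on $\R^2$, with complete metric and no explosion, whose derivative flow has the following properties.

(i) $\E[\,\|v\|_t\log^{1/2}(2+\|v\|_t)]<\infty$ for all $x_0$, $v_0$ and $t$, and $N$ is a martingale.

(ii) For each small $t>0$ there is a smooth $f$ of compact support for which (\ref{BEL}) fails on a set of $x_0$ of positive measure.
\end{theorem}

In this section and the Appendix $x=(r,y)$ and $v=(v^r,v^y)\neq0$. The symbols $|\cdot|$, $\nabla$ and $\triangle$ are Euclidean, while $\|v\|_t$ keeps its Riemannian meaning. A function of $r$ which is specified only for large $r$ is extended to be smooth and positive on $\R$, and constant for $r\le0$. For large $r$ let
$$m=r,\qquad\omega=\exp(r^{2/5}),$$
both extended to be nondecreasing, and put $\delta=\omega'/\omega$. Set
$$\eta=\omega\sin y,\quad u=\tanh\eta,\quad q={\rm sech}\,\eta,\quad h=\log\cosh\eta-2\omega,\quad\theta=u\cos y .$$
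With $J(v^r,v^y)=(-v^y,v^r)$, the system is the It\^o equation
\begin{equation}\label{example}
dx_t=m\,e^{\theta J}dB_t+m^2\nabla h\,dt .
\end{equation}
Its metric $m^{-2}|dx|^2$ is complete. Its generator is $m^2(\half\triangle+\nabla h\cdot\nabla)$, so it is an $h$-Brownian system. There is no explosion, because $\partial_rh\le0$, $m$ grows linearly, and the coefficients are bounded on each half plane $\{r\le r_0\}$.

The lines $\sin y=0$ are sharp ridges of the potential $-h$. The rotation $e^{\theta J}$ does not affect the law of $x_t$, but it carries the mass of the derivative flow along these ridges to infinity.

Let $d\tilde B=e^{\theta J}dB$. For a function $F$ of the process define $\sigma F$ and $\cL F$ by
$$dF=m\,\sigma F\cdot d\tilde B+m^2\cL F\,dt .$$
Put
$$a=du(v),\quad n=(a^2+q^4|v|^2)^{1/2},\quad\lambda=\omega^{-1}\log\cosh\eta\in[0,1],$$
$$\cR=\omega^2q|v|,\qquad\Theta=\cR+\delta^2\omega|v| .$$
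For large $r$ let $G_1=r^{-4/5}\omega^{-1/2}$, $G_2=r^{-1/10}$ and $g_i=-G_i'$. For $i=1,2$ define
$$\Pi_i=g_ie^{-2\lambda}|v|,\qquad\Phi_i=\big(G_i+\tfrac23g_i\lambda\big)n+\eps\big(\Pi_i+g_iq|v|\big).$$
Lemma \ref{le:lyap} below shows that for a small constant $\eps>0$ there are $r_0$, $K$ and $c>0$ such that, for $r\ge r_0$,
\begin{gather}
\cL\Phi_i\le-cg_i\Theta,\qquad\cL\Pi_i\le Kg_i\Theta,\qquad|\sigma\Pi_i|^2\le Kg_i\Theta\,\Pi_i,\label{L1}\\
|\sigma\Phi_i|+|\sigma\Pi_i|\le K\min\{\omega\Phi_i,\,G_i\Theta\},\label{L2}\\
\cL q\le-\tfrac13\omega^2q+Km^{-2},\qquad|\cL u|\le K\omega q.\label{L3}
\end{gather}

\noindent{\bf Proof of Theorem \ref{th:sharp}:} (i) Let $I=\|v\|_t^2=\int_0^tm^{-2}|v_s|^2ds$, and let $\Psi=(I+\Pi_1^2)^{1/2}+K_1\Phi_1$. Since $g_1\asymp r^{-7/5}\omega^{-1/2}$ we have $m^{-4}\asymp g_1^2\delta^2\omega$. So by (\ref{L1}), for $r\ge r_0$,
$$\cL(I+\Pi_1^2)^{1/2}\le\frac{m^{-4}|v|^2+|\sigma\Pi_1|^2}{2\Pi_1}+(\cL\Pi_1)^+\le Kg_1\Theta .$$
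Thus $\cL\Psi\le0$ there if $K_1$ is large.

On $\{r\le r_0\}$ the coefficients are bounded with all their derivatives, and $\Phi_i$ and $\Pi_i$ are comparable to $|v|$. So $\cL\Psi\le K\Psi$, $|\sigma\Psi|\le K\Psi$ and $\cL\Phi_2\le K\Phi_2$ there. It follows that $e^{-Kt}\Psi$ is a positive supermartingale for some $K$. When the starting point has $r\ge r_0$ this gives
\begin{equation}\label{H1}
\E\|v\|_t\le Ke^{Kt}\,\omega(r)G_1(r)\,|v_0| .
\end{equation}

To gain the logarithm, let $\Omega=r^{3/5}\omega$ for large $r$, with $\Omega\ge1$ everywhere, and put
$$F=\Psi\big(\log(1+\Psi)+\Omega\big)^{1/2}.$$
As a function of $(\Psi,\Omega)$ this is increasing in each variable and concave in $\Omega$. Also $F_{\Psi\Psi}\le\Omega^{-1/2}/\Psi$ and $|F_{\Psi\Omega}|\le\Omega^{-1/2}$. Enlarging $r_0$, we have $\cL\Omega\le0$ and $|\sigma\Omega|\le K\omega$ for $r\ge r_0$. There, by (\ref{L2}),
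$$\cL F\le K\Omega^{-1/2}\Big(\frac{|\sigma\Psi|^2}{\Psi}+\omega|\sigma\Psi|\Big)\le K\Omega^{-1/2}\omega G_1\Theta=Kr^{-11/10}\Theta .$$
But $g_2=\frac1{10}r^{-11/10}$. So by (\ref{L1}), $\cL(F+K_2\Phi_2)\le0$ for $r\ge r_0$ if $K_2$ is large. For $r\le r_0$ we have $\cL F\le KF$. Hence $e^{-Kt}(F+K_2\Phi_2)$ is a supermartingale for some $K$, and $F$ is integrable at each time. Since $\Psi\ge\|v\|_t$ and $\langle N\rangle_t=\|v\|_t^2$, this proves (i).

(ii) With a larger $K$ the bounds (\ref{L3}) hold on the whole plane. The first gives $\E\int_0^tm^2\omega^2q\,ds\le3(1+Kt)$ from any starting point. By the second, for each $\eps'>0$ there is $K'$ with $m^2|\cL u|\le\eps'm^2\omega^2q+K'$. It follows that $\sup|P_tu-u|\to0$ as $t\to0$.

Let $y_r=\arcsin(1/\omega(r))$, so that $u(r,\pm y_r)=\pm\tanh1$. For small $t$ and all large $r$ we then have
$$P_tu(r,y_r)-P_tu(r,-y_r)\ge1 .$$
Suppose that (\ref{BEL}) held almost everywhere for each smooth $f$ of compact support. By bounded approximation it would hold almost everywhere for $f=u$. Then (\ref{H1}) and the Burkholder--Davis--Gundy inequality would give $|\partial_yP_tu|\le C\omega G_1$ for large $r$. The difference above would be at most $CG_1(r)$, which tends to zero. This is a contradiction. \eop

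\section{For drifts which are not gradients}

Symmetry cannot be dropped from Theorems \ref{th:main} and \ref{th:log}. In both examples below $M=\mathbb{C}$, $z=x+iy$, and $B$ is a complex Brownian motion. The flow tears the plane at infinity although no fixed starting point explodes. This lack of strong completeness is a known phenomenon: see \cite{Li}, and \cite{LS} for polynomial drifts with additive noise. Here the two sides of the tear come back to different places.

\begin{proposition}\label{pr:flat}
The equation $dz_t=e^{z_t}dt+dB_t$ does not explode. For almost every $z_0$, $N$ is a martingale with moments of all orders $p<2$, and $\sup_{s\le t}|v_s|$ has moments of all orders $p<1$. Yet for each $t>0$ there is a smooth $f$ of compact support for which (\ref{BEL}) fails on a set of positive measure.
\end{proposition}

\pf The derivative and Hessian flows coincide here. With $w=e^{-z_0}$ and $\Gamma_s=\int_0^se^{B_r}dr$,
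$$z_s=z_0+B_s-\log(1-\Gamma_s/w),\qquad v_s=\frac{w\,v_0}{w-\Gamma_s},$$
until $\Gamma$ hits $w$. The logarithm is continued along the path. The $C^1$ curve $\Gamma$ has zero area. So $P_t1=1$ almost everywhere, and hence everywhere by continuity.

Cut $[0,t]$ into $L$ intervals on each of which $B$ oscillates by at most $\half$. By the H\"older continuity of $B$ we can take $L$ with all moments. Put $\Xi=\exp(\max_{s\le t}|B_s|)$, and let $\ell(w)$ be the distance from $w$ to $\Gamma[0,t]$. On each interval $\Gamma$ is a 1-Lipschitz graph over a line, and its projection to that line has speed at least $1/(2\Xi)$. Therefore
$$\int_0^t\frac{ds}{|w-\Gamma_s|^2}\le\frac{CL\,\Xi}{\ell(w)},\qquad{\rm area}\{|w|\le R:\ell(w)\le\eps\}\le CLR\eps .$$
The second bound gives $\int_{|w|\le R}\ell(w)^{-p/2}dw\le C_pLR^{2-p/2}$ for $0<p<2$. For $|v_0|=1$ and $U_j=[j,j+1]\times[\pi,3\pi]$, a change of variables now yields
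\begin{equation}\label{rect}
\int_{U_j}\E\|v\|_t^p\,dz_0\le C_p\,e^{-jp/2},\qquad j\in\mathbb{Z}.
\end{equation}
Together with $\sup_{s\le t}|v_s|=|w|/\ell(w)$ and periodicity, these bounds prove the assertions on moments.

We have ${\rm Re}\,\Gamma_s>0$ for small $s>0$. By non-explosion and the independence of the increments of $B$, almost surely $\Gamma_s\ne0$ for all $s>0$. So for $z_0=x+i\pi$ and $x\to\infty$, $z_t$ converges almost surely to $\zeta=i\pi+B_t-\log\Gamma_t$. For $z_0=x+3i\pi$ the limit is $\zeta+2\pi i$.

Suppose (\ref{BEL}) holds almost everywhere for $f$. Then by (\ref{rect}) with $p=1$
$$\int_j^{j+1}|P_tf(x+3i\pi)-P_tf(x+i\pi)|\,dx\le Ce^{-j/2},$$
and so $\E f(\zeta+2\pi i)=\E f(\zeta)$. This cannot hold for all smooth $f$ of compact support, since no probability measure on $\mathbb{C}$ is invariant under a nonzero translation. \eop

The usual way to ensure that $N$ is a martingale is to assume $\int_0^t\E|v_s|^2ds<\infty$. This is not enough either. Let $m(x)$ be smooth and nondecreasing, with $m=1$ for $x\le0$ and $m=x$ for $x\ge2$.

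\begin{proposition}
The It\^o equation $dz_t=e^{z_t}dt+m(x_t)dB_t$ has a complete metric and does not explode. Its Hessian flow satisfies $\int_0^t\E|v_s|^2ds<\infty$ for all $t$ and almost all $z_0$. Yet there is a smooth bounded $f$ for which, for each small $t>0$, (\ref{BEL}) fails on a set of positive measure.
\end{proposition}

\pf The metric $m^{-2}|dz|^2$ is complete, with bounded curvature $k=m^2(\log m)''$. The field $Z=e^z$ is conformal, so for $|v_0|=1$
$$|v_s|^2=\exp\int_0^s(\Div Z-k)(z_r)dr,\qquad\Div Z=2Z(x-\log m).$$
Work on the cylinder $\mathbb{C}/2\pi i\mathbb{Z}$. For regular $D$ the function $w_s(z_0)=\E[|v_s|^2;s<\tau_D]$ is a nonnegative solution of $\partial_sw=\half\triangle w+\Div(wZ)-kw$ which vanishes on $\partial D$. Let $\varphi(x)>0$ be smooth, equal to $e^x$ for $x\le0$ and constant for $x\ge1$. It is integrable for the Riemannian volume, and $\half\triangle\varphi-Z\varphi-k\varphi\le C\varphi$. Integrating by parts and letting $D$ increase, we get
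\begin{equation}\label{area}
\int\varphi\;\E[|v_s|^2;s<\xi]\,d{\rm vol}\le Ce^{Cs}.
\end{equation}

Let $\psi$ be $-e^{-x/2}\cos y$ for $x\ge1$, cut off smoothly to vanish for $x\le0$. It is bounded and $\A\psi\ge\half e^{x/2}-C$. So, uniformly in $z_0$,
\begin{equation}\label{m4}
\E\int_0^{t\wedge\xi}m^4(x_s)ds\le C(1+t).
\end{equation}
By It\^o's formula $\log|v_s|-x_s+\log m(x_s)$ is a local martingale with bracket at most $C\int m^2ds$. By (\ref{m4}) it stays bounded on $[0,t\wedge\xi)$. For almost every $z_0$, (\ref{area}) then gives $\int_0^{t\wedge\xi}e^{2x_s}m^{-2}ds<\infty$ almost surely. Both terms of the equation therefore converge as $s\uparrow t\wedge\xi$. So there is no explosion, from almost every and hence from every point.

Take $f=f(y)$ smooth and supported in $(0,2\pi)$, with $0\le f\le1$, $f(\pi)=1$ and $f'(y)\sin y\ge0$. Then $\A f\ge-Cm^2$. By (\ref{m4}), for small $t$ we have $P_tf(x+i\pi)\ge\frac34$ for all $x$. By periodicity and $f(y)+f(y+2\pi)\le1$, also $P_tf(x-i\pi)\le\frac14$. So the Dirichlet integral of $P_tf$ over $\{x>1,\,|y|<\pi\}$, which is conformally invariant, is infinite. But (\ref{BEL}) would give $|dP_tf|^2\le t^{-2}\int_0^t\E|v_s|^2ds$, and by (\ref{area}) this is integrable over the half strip. \eop

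\section*{Appendix: A Lyapunov function for the derivative flow}

We use the notation of Section 5.

\begin{alemma}\label{le:lyap}
For a sufficiently small $\eps>0$ the estimates (\ref{L1}), (\ref{L2}) and (\ref{L3}) hold for all large $r$.
\end{alemma}

\pf Throughout $r$ is large, and the constants $K$, $c$ and those in $O(\cdot)$ are independent of $(x,v)$. We drop the index $i$. We have $\delta=\frac25r^{-3/5}$, so $1/r=o(\delta)$, $\delta'=-3\delta/(5r)$ and $\delta^2\omega\to\infty$. For both choices of $G$,
\begin{equation}\label{Gprop}
g\le\delta G,\qquad\delta^2G=o(g),\qquad-\tfrac34\delta g\le g'\le0,\qquad|g''|\le g .
\end{equation}
Put $p=q^2|v|$ and $U=2\omega-u\eta\in[\omega,2\omega]$. Then
$$\nabla\eta=(\delta\eta,\,\omega\cos y),\quad|\nabla\eta|^2=\omega^2-(1-\delta^2)\eta^2,\quad\nabla h=(-\delta U,\,u\omega\cos y).$$
We shall use without comment that
$$|a|\le\omega p,\qquad p\le n\le2\omega p,\qquad(1+\eta^2)\,\omega^2p\le K\cR .$$
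The derivative equation of (\ref{example}) is
$$dv=m(\nu+\vartheta J)\,d\tilde B+m^2(\Hess h\;v+2\nu\nabla h)\,dt,$$
where $\nu=v^r/r$ and $\vartheta=d\theta(v)=a\cos y-uv^y\sin y$. The product rule reads $\cL(F_1F_2)=F_1\cL F_2+F_2\cL F_1+\sigma F_1\cdot\sigma F_2$.

\medskip
{\it Step 1: functions of $x$.} On these $\sigma=\nabla$ and $\cL=\half\triangle+\nabla h\cdot\nabla$. Let $\kappa=2\delta^2\omega+\half(1-\delta^2-\delta')$, so that $\kappa$ and $\kappa'$ are $O(\delta^2\omega)$. For a function $\varphi$ of $\eta$ we have $\cL\varphi=(\half\varphi''+u\varphi')|\nabla\eta|^2-\kappa\eta\varphi'$. In particular
\begin{equation}\label{Lq}
\begin{gathered}
\cL u=-\kappa\eta q^2,\qquad\cL q=q\big(-\half|\nabla\eta|^2+\kappa u\eta\big),\\
\cL q^2=q^2\big(-q^2|\nabla\eta|^2+2\kappa u\eta\big).
\end{gathered}
\end{equation}
If $|\eta|\le\omega/2$ this gives $\cL q\le-\frac13\omega^2q$. Otherwise $q\le2e^{-\omega/2}$. So (\ref{L3}) holds. Since $u\eta-\log\cosh\eta$ is bounded, we also have
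\begin{equation}\label{Llambda}
\nabla\lambda=\big(O(1/\omega),\,u\cos y\big),\qquad\cL\lambda=\big(\half q^2+u^2\big)\omega\cos^2y+O(1).
\end{equation}

\medskip
{\it Step 2: the length of $v$.} We have $|\sigma|v||\le K(|a|+|v|)$ and $|v|\,\cL|v|=Q+\half(\nu^2+\vartheta^2)$, where
\begin{align*}
Q&=\Hess h(v,v)+2\nu\,dh(v)\\
&=a\,d\eta(v)-\big(\delta^2+\delta'+\tfrac{2\delta}r\big)U(v^r)^2+2\big(\delta+\tfrac1r\big)u\omega\,v^rv^y\cos y-u\eta\,(v^y)^2 .
\end{align*}
Here $\delta'+2\delta/r\ge0$. The mixed term is at most $\omega(v^r)^2\cos^2y+4\delta^2\omega(v^y)^2$. Also $u\eta\ge|\eta|-1\ge\omega\sin^2y-1$. Hence
\begin{equation}\label{Lv}
\cL|v|\le(\omega\cos^2y-\delta^2U+K)|v|+K\omega|a| .
\end{equation}
By (\ref{Gprop}), (\ref{Llambda}) and $q^2+u^2=1$,
$$\cL(ge^{-2\lambda})\le ge^{-2\lambda}\big(\tfrac34\delta^2U-\omega\cos^2y+K\big).$$
The product rule now gives
\begin{equation}\label{LPi}
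\cL\Pi\le g\big(-c\,\delta^2\omega|v|+K\omega|a|\big),\qquad|\sigma\Pi|\le Kg(|a|+|v|).
\end{equation}
As $a^2/|v|\le\omega|a|\le K\cR$, the assertions on $\Pi$ in (\ref{L1}) follow.

In $\cL(gq|v|)$ the term $g|v|\cL q$ is at most $g(-\frac13\cR+K|v|)$. The other terms are at most $Kg\omega q(|v|+|a|)$. So
\begin{equation}\label{Lgq}
\cL(gq|v|)\le g\big(-\tfrac14\cR+K\omega|a|+K|v|\big).
\end{equation}

\medskip
{\it Step 3: the function $n=(a^2+p^2)^{1/2}$.} Since $\A^1d=d\A$, we have $m^2\cL a=d(m^2\cL u)(v)$. By (\ref{Lq}),
$$\cL a=-\kappa(1-2u\eta)a-(\kappa'+2\kappa/r)\eta q^2v^r=O(\delta^2\cR).$$
Next $\sigma a=\Hess u\;v+(\nu+\vartheta J)^*\nabla u$, and $\Hess\eta=O(\delta\omega+|\eta|)$. So
$$\sigma a=a(-2u\nabla\eta+W)+O\big((\delta\omega+|\eta|)p\big),$$
where
$$W=q^2\cos y\;J^*\nabla\eta=q^2\cos y\,(\omega\cos y,\,-\delta\eta).$$
The vector $W$ is the contribution of the rotation. By (\ref{Lq}) and (\ref{Lv}),
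$$\sigma p=-2up\nabla\eta+O(n),\qquad\cL p\le-q^2|\nabla\eta|^2p+K\omega|a|+K\cR/\omega .$$
It\^o's formula gives
$$\cL n=\frac{a\,\cL a+p\,\cL p}{n}+\frac{|p\,\sigma a-a\,\sigma p|^2}{2n^3}.$$
The multiples of $u\nabla\eta$ cancel in $p\,\sigma a-a\,\sigma p$. The last term is therefore at most
$$|W|^2p^2/n+K(\delta\omega+|\eta|)^2p+Kn .$$
Since $|W|^2\le q^2|\nabla\eta|^2$, the first of these is absorbed by the negative term of $p\,\cL p/n$. All remaining terms, including $K\omega|a|p/n\le K\omega p$, are $O(\delta^2\cR+\cR/\omega)$. Using also $\sigma n=(a\,\sigma a+p\,\sigma p)/n$ and $|a^2/n-n|\le p$, we obtain
\begin{equation}\label{Ln}
\cL n\le K\delta^2\cR,\qquad\sigma n=n(-2u\nabla\eta+W)+O(\omega p).
\end{equation}

\medskip
{\it Step 4: the weight $w=G+\frac23g\lambda$.} By (\ref{Gprop}) and (\ref{Llambda}),
$$\nabla w=g\big(-1+O(\delta),\,\tfrac23u\cos y\big),\qquad\cL w=\big(\tfrac13q^2+\tfrac23u^2\big)g\omega\cos^2y+O(\delta g\omega).$$
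Hence
$$\nabla w\cdot(-2u\nabla\eta+W)=-\big(q^2+\tfrac43u^2\big)g\omega\cos^2y+O(\delta g\omega).$$
The sum of this and $\cL w$ is $-\frac23g\omega\cos^2y+O(\delta g\omega)$. Now use (\ref{Ln}), together with $g\le\delta G$ and $\omega n\sin^2y=\eta^2n/\omega\le K\cR/\omega^2$, to get
$$\cL(wn)\le-\tfrac23g\omega n+K\delta^2G\,\cR .$$
Adding $\eps$ times (\ref{LPi}) and (\ref{Lgq}) gives
$$\cL\Phi\le\big(K\eps-\tfrac23\big)g\omega|a|+\big(K\delta^2G-\tfrac14\eps g\big)\cR+\eps g(K-c\,\delta^2\omega)|v| .$$
Choose $\eps$ with $K\eps\le\frac23$. Since $\delta^2G=o(g)$ and $\delta^2\omega\to\infty$, we obtain $\cL\Phi\le-cg\Theta$ for large $r$. This completes (\ref{L1}).

Finally the expressions for $\sigma n$ and $\sigma|v|$ give
$$|\sigma\Phi|+|\sigma\Pi|\le K\big(G\omega n+g\omega q|v|+g|v|\big),$$
which implies (\ref{L2}). \eop

\end{document}
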